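# A Short Proof of the Myhill-Nerode Characterization for One-Clock Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Myhill-Nerode theorem of Doveri, Ganty and Srivathsan for one-clock deterministic timed automata (1-DTA). The difficult step is to find an automaton that resets its clock whenever the residual language permits it. By sliding a timed word along the time axis, we show that a reset at a non-integer clock value is possible only when the clock has become irrelevant. The required automaton can then be written down in one step. The characterization, including minimality, follows by elementary inductions.

## 1 Introduction

The Myhill-Nerode theorem describes regular languages without reference to a machine. It has two parts. A language is regular exactly when it has finitely many residuals, and these residuals are then the states of a smallest deterministic automaton for it.

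For timed automata [1], a theorem of this kind must also say what the clocks store. Sometimes the input settles the question. An automaton with integer resets can be made *strict*, so that it resets at every equality guard [3], and this leads to a Myhill-Nerode theorem for that class [6]. For unrestricted resets, Bojańczyk and Lasota [4] characterize an extension of deterministic timed automata using automorphisms of time, and Waga [8] gives a characterization based on sets of timed words. Learning algorithms for one-clock deterministic timed automata (1-DTA) were given by An et al. [2], without a canonical target automaton.

Doveri, Ganty and Srivathsan [7] obtained both parts of the theorem for 1-DTAs. Their *syntactic reset function* resets the clock after each word whose residual is itself accepted by a 1-DTA. Their central result is that some 1-DTA for the language follows this rule.

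The proof in [7] first puts the automaton through three normalizations. It then studies the *bad* states, where a reset is possible but is not made. It shows that the language of a bad state is constant on its region, that badness propagates along non-resetting transitions, and that the first delay from a bad state is irrelevant. The bad states are finally removed one at a time.

*Our contributions.* We reprove the result on reset functions (Theorem 3) and the characterization (Theorem 10) at full strength. Two steps replace the development above.

1. A *sliding lemma* (Lemma 4) determines when a reset is possible. Its conclusion corresponds to what [7] proves about bad states. Its proof, however, is a single connectedness argument on words, which inspects no transitions and needs no normalization.
2. One explicit construction makes all possible resets at once.

The sliding lemma also gives minimality directly. The only outside result we use is the decidability of reachability in timed automata [1], and it serves only to make the construction effective.

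The definitions and the two theorems are those of [7]. So are the routine inductions behind Section 4, which we include for completeness. Keeping an integer part of the clock in the state is the usual way to obtain strictness [3, 7]. The map $h$ in Lemma 4 is a variant of the timed automorphisms of [4, 5]. The lemma is close in spirit to the least support property of Clemente, Lasota and Piórkowski [5], but does not use it.

## 2 Background

*Words and Languages.* Fix a finite nonempty alphabet $\Sigma$. A *timed word* is a sequence $w=(t_1\cdot a_1)\cdots(t_n\cdot a_n)$ with letters $a_j\in\Sigma$ and delays $t_j\in\mathbb R_{\ge0}$. Its *timestamps* are $\tau_j=t_1+\dots+t_j$ for $1\le j\le n$. We also put $\tau_0=0$, which does not count as a timestamp.

For real $s\ge -t_1$, the word $w+s$ is obtained by adding $s$ to the first delay, and hence to every timestamp. We let $\epsilon+s=\epsilon$. A *language* is a set $L$ of timed words, and its *residuals* are the sets $u^{-1}L=\{w\mid uw\in L\}$.

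*Region Equivalence.* For $y,z\ge0$, write $y\equiv z$ if $y$ and $z$ are the same integer or lie in the same interval $(c,c+1)$ with $c\in\mathbb N$. Write $y\equiv^K z$ if $y\equiv z$ or both exceed $K$. The classes of $\equiv^K$ are the *$K$-regions* $\{0\},(0,1),\dots,\{K\},(K,\infty)$.

*One-Clock Timed Automata.* A 1-DTA $\mathcal A$ has a finite set $Q$ of states, an initial state $q_I$, a set of final states, one clock $x$ and finitely many transitions. A transition has a source, a target, a letter and a guard comparing $x$ with natural numbers, and it either resets $x$ to $0$ or keeps it. Distinct transitions with the same source and letter have disjoint guards. The *constant* of $\mathcal A$ is the largest number $K$ in its guards. As in [7], guards are split so that each defines a $K$-region.

In a *configuration* $(q,y)$, the automaton reads $(t\cdot a)$ by the $a$-transition from $q$ whose guard holds at $y+t$. The new clock value is $0$ or $y+t$. Let $\mathcal L(q,y)$ be the set of words leading from $(q,y)$ to a final state. The automaton accepts $\mathcal L(q_I,0)$, and a language is *recognizable* if some 1-DTA accepts it. In particular, every $\mathcal L(q,0)$ is recognizable. For recognizable $L$, let $K_L$ be the least constant of a 1-DTA accepting $L$.

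We call $\mathcal A$ *complete* if every word has a run from $(q_I,0)$, and *total* if every word has a run from every configuration. Adding a rejecting sink makes $\mathcal A$ total and changes neither $K$ nor the languages $\mathcal L(q,y)$. We use three elementary facts.

- **(F1)** $w\in\mathcal L(q,y)$ iff $w+y\in\mathcal L(q,0)$.
- **(F2)** $\mathcal L(q,y)=\mathcal L(q,K+1)$ for all $y>K$.
- **(F3)** Membership of a word in a recognizable language depends only on its sequence of letters and on the $\equiv$-classes of the differences $\tau_j-\tau_i$ for $0\le i<j\le n$.

In (F1), the two runs see the same clock value at the first letter. In (F2), the clock stays above $K$ until it is reset. For (F3), the value tested at the $j$-th letter is $\tau_j-\tau_i$, where $i$ is the position of the latest reset, or $0$ if there is none.

## 3 Reset Functions

A *reset function* is a map $R$ from timed words to $\mathbb R_{\ge0}$ with $R(\epsilon)=0$ and $R(u(t\cdot a))\in\{0,\,R(u)+t\}$. If a complete 1-DTA $\mathcal A$ reaches $(q,y)$ on $u$, we write $\mathcal A(u)=q$ and $R^{\mathcal A}(u)=y$. Then $R^{\mathcal A}$ is a reset function.

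### 3.1 Syntactic Reset Function

**Definition 1 ([7]).** The *syntactic reset function* of a language $L$ is given by $\mathbf R^L(\epsilon)=0$ and

$$
\mathbf R^L(u(t\cdot a))=\begin{cases}0&\text{if }(u(t\cdot a))^{-1}L\text{ is recognizable},\\ \mathbf R^L(u)+t&\text{otherwise.}\end{cases}
$$

**Example 2.** Let $L=\{(t\cdot a)(t'\cdot b)\mid t+t'\ge2\}$. The residual of $(t\cdot a)$ is $\{(t'\cdot b)\mid t'\ge 2-t\}$. For $t\in(0,1)\cup(1,2)$ it is not recognizable, by (F3), so $\mathbf R^L(t\cdot a)=t$. For all other $t$ we have $\mathbf R^L(t\cdot a)=0$, either because $t$ is an integer or because the value of $t$ no longer matters.

We will see that these are the only two reasons for a reset, and deduce the following theorem.

**Theorem 3 ([7]).** *Let $L$ be recognizable.*

1. *From any 1-DTA for $L$ one can compute a complete 1-DTA $\mathcal B$ for $L$ with the same constant and with $R^{\mathcal B}=\mathbf R^L$.*
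2. *All values of $\mathbf R^L$ lie in $[0,K_L]\setminus\mathbb N_{>0}$.*

### 3.2 Sliding a Word

Suppose that $z$ is not an integer and $\mathcal L(q,z)$ is recognizable. Then two automata judge the same future, measuring time from two origins that are $z$ apart. As we slide a word, each automaton can change its verdict only when a timestamp is at an integer distance from its own origin. We arrange that this never happens for both at once.

**Lemma 4 (Sliding).** *Let $q$ be a state of a 1-DTA with constant $K$, and let $z\in\mathbb R_{\ge0}\setminus\mathbb N$. If $\mathcal L(q,z)$ is recognizable, then $\mathcal L(q,y)=\mathcal L(q,K+1)$ for all $y>\lfloor z\rfloor$.*

*Proof.* Both $M=\mathcal L(q,0)$ and $M'=\mathcal L(q,z)$ are recognizable. We show that for every nonempty word $w$ with $\tau_1>\lfloor z\rfloor$ and every $k\in\mathbb N$,

$$
w\in M\iff w+k\in M. \tag{1}
$$

This suffices. By (F1) and (1), the languages $\mathcal L(q,y)$ and $\mathcal L(q,y+K+1)$ contain the same nonempty words. They also agree on $\epsilon$, and the second equals $\mathcal L(q,K+1)$ by (F2).

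*Squeeze.* Let $\eta\in(0,\frac12]$ be the distance from $z$ to the nearest integer, and put

$$
h(\tau)=\lceil\tau\rceil-\eta\,(\lceil\tau\rceil-\tau).
$$

The map $h$ is strictly increasing, fixes $0$ and satisfies $h(\tau+1)=h(\tau)+1$. So for every integer $c$, the numbers $\tau-\tau'-c$ and $h(\tau)-h(\tau')-c$ have the same sign. By (F3), applying $h$ to all timestamps preserves membership in $M$. This operation turns $w$ into some word $w'$, and $w+k$ into $w'+k$. It is therefore enough to prove (1) for $w'$.

The timestamps of $w'$ lie in $\mathbb Z+(-\eta,0]$, so no two of them differ by an element of $z+\mathbb Z$. The first one exceeds $\lceil z\rceil-\eta\ge z$.

*Slide.* For every real $s\ge0$, (F1) gives

$$
w'+s\in M\iff w'+(s-z)\in M'.
$$

Call this common truth value $f(s)$. The two words cannot both have an integer timestamp, since two timestamps of $w'$ would then differ by an element of $z+\mathbb Z$. Choose one that has none. A sufficiently small shift of it keeps each timestamp in its $\equiv$-class and leaves the differences between timestamps unchanged. By (F3), applied to $M$ or to $M'$, the function $f$ is constant near $s$. Thus $f$ is locally constant on $[0,\infty)$, hence constant, and $f(0)=f(k)$. ∎

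### 3.3 Proof of Theorem 3

Let $\mathcal A$ be a total 1-DTA for $L$ with constant $K$. For a state $q$, let $\theta(q)$ be the least $m\in\mathbb N$ such that $\mathcal L(q,y)=\mathcal L(q,K+1)$ for all $y>m$. By (F2), $\theta(q)\le K$.

*The automaton.* The states of $\mathcal B$ are the pairs $\langle q,i\rangle$ with $q\in Q$ and $i\in\{0,\dots,K+1\}$. The number $i$ is an offset to be added to the clock. The initial state is $\langle q_I,0\rangle$, and $\langle q,i\rangle$ is final iff $q$ is.

Suppose $\mathcal B$ reads $a$ in state $\langle q,i\rangle$ at a moment when its clock shows $y$. Let $(q',z)$ be the configuration that $\mathcal A$ enters when it reads $a$ in state $q$ with its clock showing $i+y$. Then $\mathcal B$

- **(i)** moves to $\langle q',z\rangle$ and resets, if $z\in\{0,\dots,K\}$;
- **(ii)** moves to $\langle q',K+1\rangle$ and resets, if $z\notin\{0,\dots,K\}$ and $z>\theta(q')$;
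- **(iii)** moves to $\langle q',i\rangle$ and keeps its clock, otherwise.

In case (iii), $z$ is not an integer, so $z=i+y$ and $z<\theta(q')\le K$.

This rule depends on $y$ only through its $K$-region. Indeed, when $y$ ranges over a region that is not a point, $i+y$ stays in one interval $(c,c+1)$ or in $(K,\infty)$. So $\mathcal A$ uses a single transition, and $z$ either is always $0$ or stays in that interval. As $\theta(q')\in\{0,\dots,K\}$, the case and the target do not change. Hence $\mathcal B$ is a total 1-DTA with constant $K$.

*Its language.* We keep the notation $\mathcal L$ for $\mathcal A$ and write $\mathcal L_{\mathcal B}$ for $\mathcal B$. In each case, the new configuration $(\langle q',i'\rangle,y')$ satisfies $\mathcal L(q',i'+y')=\mathcal L(q',z)$. In (i) and (iii) this is because $i'+y'=z$, and in (ii) it holds by the definition of $\theta$. Induction on the length of the input, for all configurations simultaneously, now gives

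$$
\mathcal L_{\mathcal B}(\langle q,i\rangle,y)=\mathcal L(q,i+y). \tag{2}
$$

In particular, $\mathcal B$ accepts $L$.

*Its resets.* Let $u\ne\epsilon$, and let $(q',z)$ be as above for the last step of $\mathcal B$ on $u$. By the previous paragraph, $u^{-1}L=\mathcal L(q',z)$. In cases (i) and (ii), $\mathcal B$ resets, so this residual is recognizable. In case (iii) it is not, since Lemma 4 would otherwise give $\theta(q')\le\lfloor z\rfloor<z$. So $\mathcal B$ resets exactly as Definition 1 prescribes, and $R^{\mathcal B}=\mathbf R^L$.

A nonzero clock value survives a transition only in case (iii), where it equals $z-i$, a non-integer below $K$. Choosing $\mathcal A$ with $K=K_L$ proves item 2.

*Effectiveness.* It remains to compute $\theta$. By (2), $\mathcal L(q,K+1)$ is recognizable. Lemma 4 therefore shows that for $m\in\mathbb N$,

$$
\theta(q)\le m\iff\mathcal L(q,m+\tfrac12)=\mathcal L(q,K+1).
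$$

To test this equality, run two copies of $\mathcal A$ on the same input from these two configurations. The languages differ iff the resulting two-clock automaton can reach a pair of states of which exactly one is final. In a timed automaton, reachability of a set of states from a configuration with rational clock values is decidable by the region construction [1]. ∎

## 4 Equivalences on Half-Integral Words

We now recall the remaining notions of [7]. Fix an arbitrary language $L$ and write $R=\mathbf R^L$.

*Half-integral words.* Let $\mathcal{HI}$ be the set of words whose delays all lie in $\frac12\mathbb N$. Every reset function maps $\mathcal{HI}$ into $\frac12\mathbb N$. For $y\ge0$, let $\mathit{hi}(y)$ be the unique element of $\frac12\mathbb N$ with $\mathit{hi}(y)\equiv y$. The *normal form* $N(w)\in\mathcal{HI}$ of a timed word is defined by $N(\epsilon)=\epsilon$ and

$$
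N(u(t\cdot a))=N(u)(t'\cdot a),\qquad\text{where }\ \mathit{hi}(R(u))+t'=\mathit{hi}(R(u)+t). \tag{3}
$$

Here $t'\ge0$ because $\mathit{hi}$ is nondecreasing.

*Syntactic profile.* The *syntactic profile* of $L$ is the pair $(\mathbf R^L,\approx^L)$, where for $u,v\in\mathcal{HI}$,

$$
u\approx^L v\iff R(u)=R(v)\ \text{ and }\ u^{-1}L=v^{-1}L.
$$

Its *constant* $K_*$ is the least $K\in\mathbb N$ such that, for all $u\in\mathcal{HI}$, $t\in\frac12\mathbb N$ and $a\in\Sigma$,

$$
R(u)+t>K\implies u(t\cdot a)\approx^L u\big((K+\tfrac12)\cdot a\big). \tag{4}
$$

If there is no such $K$, then $K_*=\infty$.

**Definition 5 ([7]).** The syntactic profile

- has *finite index* if $\approx^L$ has finitely many classes and $K_*<\infty$;
- is *$L$-preserving* if $\approx^L$-equivalent words agree on membership in $L$, and $w\in L\iff N(w)\in L$ for all timed words $w$;
- is *monotonic* if (a) $u\approx^L v$ implies $R(u)\equiv^{K_*}R(v)$, (b) $u\approx^L v$ implies $u(t\cdot a)\approx^L v(t\cdot a)$ for all $t\in\frac12\mathbb N$ and $a\in\Sigma$, and (c) $R(w)\equiv R(N(w))$ for all timed words $w$.

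The first clause of $L$-preservation and condition (a) hold for every $L$, by the definition of $\approx^L$. So does (b): the two extensions have the same residual, and hence the same value of $R$ by Definition 1. Theorem 3 supplies the other conditions.

**Proposition 6.** *If $L$ is recognizable, its syntactic profile is $L$-preserving, monotonic and of finite index, and $K_*\le K_L$.*

*Acceptors.* A *$K$-acceptor* is a complete 1-DTA with constant $K$ in which all words reaching the same state do so with clock values in the same $K$-region.

Suppose the syntactic profile has the three properties of Definition 5. The *canonical acceptor* $\mathcal A_L$ has the classes $[u]$ of $\approx^L$ as states. The initial state is $[\epsilon]$, and $[u]$ is final iff $u\in L$. Each triple $(u,t,a)\in\mathcal{HI}\times\frac12\mathbb N\times\Sigma$ gives an $a$-transition from $[u]$ to $[u(t\cdot a)]$. Its guard is the $K_*$-region of $R(u)+t$, and it resets iff $R(u(t\cdot a))=0$.

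**Proposition 7.** *If the syntactic profile is $L$-preserving, monotonic and of finite index, then $\mathcal A_L$ is a $K_*$-acceptor for $L$ with reset function $\mathbf R^L$.*

Each proposition takes one induction on words. The proofs are in Appendix A.

## 5 Myhill-Nerode Style Characterization

Propositions 6 and 7 characterize recognizability. We turn to minimality.

*Strictness.* An acceptor is *strict* if all its transitions with a guard $x=c$ reset the clock. The reset function of a strict $K$-acceptor thus avoids the values $1,\dots,K$. The next lemma says that such an acceptor has no choice of clock value wherever a reset is impossible.

**Lemma 8.** *Let $\mathcal A$ be a strict $K$-acceptor for $L$. If $u^{-1}L$ is not recognizable, then $R^{\mathcal A}(u)=\mathbf R^L(u)$.*

*Proof.* We use induction on the length of $u$. Since $L$ is recognizable, $u$ is nonempty, say $u=v(t\cdot a)$. Since $u^{-1}L$ is not recognizable, neither $\mathcal A$ nor $\mathbf R^L$ resets at the last letter. So it suffices to show $R^{\mathcal A}(v)=\mathbf R^L(v)$. If $v^{-1}L$ is not recognizable, this is the induction hypothesis.

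Otherwise $\mathbf R^L(v)=0$. Let $\mathcal A$ reach $(q,z)$ on $v$, and suppose $z>0$. By strictness, $z>K$ or $z\notin\mathbb N$. Then (F2) or Lemma 4, respectively, gives $\mathcal L(q,z+t)=\mathcal L(q,z)=v^{-1}L$. Hence

$$
u^{-1}L=(t\cdot a)^{-1}\mathcal L(q,z)=(0\cdot a)^{-1}\mathcal L(q,z+t)=(0\cdot a)^{-1}(v^{-1}L).
$$

A total 1-DTA for $v^{-1}L$ still has clock value $0$ after reading $(0\cdot a)$. So $u^{-1}L$ is recognizable, a contradiction. Therefore $z=0$. ∎

**Proposition 9.** *If $L$ is recognizable, then $\mathcal A_L$ is a strict $K_L$-acceptor for $L$, and every strict acceptor for $L$ has at least as many states.*

*Proof.* By Propositions 6 and 7, $\mathcal A_L$ is an acceptor for $L$ with constant $K_*\le K_L$. So $K_*=K_L$. If the transition given by $(u,t,a)$ has guard $x=c$, then $\mathbf R^L(u(t\cdot a))\in\{0,c\}$. This value is $0$ by Theorem 3, so $\mathcal A_L$ is strict.

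Let $\mathcal A$ be a strict $K$-acceptor for $L$. It suffices to show that $\mathcal A(u)=\mathcal A(v)$ implies $u\approx^L v$ for $u,v\in\mathcal{HI}$. The values $R^{\mathcal A}(u)$ and $R^{\mathcal A}(v)$ lie in $\frac12\mathbb N$ and in the same $K$-region, so they are equal or both exceed $K$. Either way $u^{-1}L=v^{-1}L$, using (F2) in the second case.

If this residual is recognizable, then $\mathbf R^L(u)=0=\mathbf R^L(v)$. If it is not, the two clock values are $\mathbf R^L(u)$ and $\mathbf R^L(v)$ by Lemma 8. They are then at most $K_L\le K$ by Theorem 3, so they are equal. ∎

Propositions 6, 7 and 9 together prove the characterization.

**Theorem 10 (Myhill-Nerode theorem for 1-DTAs [7]).** *Let $L$ be any timed language.*

- *(a) Some 1-DTA accepts $L$ if and only if $(\mathbf R^L,\approx^L)$ is $L$-preserving, monotonic and of finite index.*
- *(b) In that case, $\mathcal A_L$ has both the least number of states and the least constant among the strict acceptors for $L$.*

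## 6 Conclusion

The Myhill-Nerode theorem for 1-DTAs rests on one fact: the clock can be reset only when its value is an integer or has become irrelevant. In both situations an integer offset in the state can take its place.

The proof of this fact uses the recognizability of $\mathcal L(q,z)$ only through (F3). That property also holds for nondeterministic timed automata with any number of clocks and no silent transitions. For a 1-DTA language, allowing such automata in Definition 1 would therefore give the same reset function.

## A Proofs from Section 4

**Proposition 6.** *If $L$ is recognizable, its syntactic profile is $L$-preserving, monotonic and of finite index, and $K_*\le K_L$.*

*Proof.* By Theorem 3, $R\le K_L$, and some complete 1-DTA $\mathcal B$ with constant $K_L$ accepts $L$ and has reset function $R$.

Half-integral words reach only finitely many configurations of $\mathcal B$, and two that reach the same configuration are $\approx^L$-equivalent. So $\approx^L$ has finitely many classes. If $R(u)+t>K_L$, the runs on $u(t\cdot a)$ and $u((K_L+\frac12)\cdot a)$ end with the same transition. This transition resets, because $R\le K_L$. The two runs thus end in the same configuration, and (4) holds for $K_L$.

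We claim that if $\mathcal B$ reaches $(p,y)$ on $w$, then it reaches $(p,\mathit{hi}(y))$ on $N(w)$. This is clear for $\epsilon$. Assume it for $u$, where $y=R(u)$. By (3), the last letters of $u(t\cdot a)$ and $N(u(t\cdot a))$ are read in state $p$ at clock values $y+t$ and $\mathit{hi}(y+t)$. These values are $\equiv$-equivalent, so the same transition is taken. It resets both or keeps both, which proves the claim.

The claim gives $w\in L\iff N(w)\in L$ and condition (c). The remaining conditions hold for every language. ∎

**Proposition 7.** *If the syntactic profile is $L$-preserving, monotonic and of finite index, then $\mathcal A_L$ is a $K_*$-acceptor for $L$ with reset function $\mathbf R^L$.*

*Proof.* The automaton is finite and has constant $K_*$. To see that it is deterministic, take two transitions with the same source, letter and guard. Equivalent words give the same transitions, by (b) and the definition of $\approx^L$. So we may assume that the two come from triples $(u,t_1,a)$ and $(u,t_2,a)$. The values $R(u)+t_1$ and $R(u)+t_2$ lie in $\frac12\mathbb N$ and in the same $K_*$-region. Hence either $t_1=t_2$, or both values exceed $K_*$ and (4) applies. In both cases the targets coincide, and the target determines whether the clock is reset.

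We claim that $\mathcal A_L$ reaches $([N(w)],R(w))$ on every timed word $w$. This is clear for $\epsilon$. Assume it for $u$, let $w=u(t\cdot a)$, and take $t'$ as in (3). By (c), $R(N(u))=\mathit{hi}(R(u))$, so

$$
R(N(u))+t'=\mathit{hi}(R(u)+t)\equiv R(u)+t.
$$

The transition given by $(N(u),t',a)$ is therefore enabled, and it leads to $[N(w)]$. It resets iff $R(N(w))=0$, which by (c) happens iff $R(w)=0$. So the new clock value is $R(w)$, which proves the claim.

Thus $\mathcal A_L$ is complete and has reset function $R$. A word $w$ reaching $[v]$ has clock value $R(w)\equiv R(N(w))=R(v)$, so $\mathcal A_L$ is an acceptor. Finally, it accepts $w$ iff $N(w)\in L$, which by $L$-preservation holds iff $w\in L$. ∎
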